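\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{Question}{Question}
\newtheorem{lem}{Lemma}[section]
\newtheorem{teo}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\CR}{Crit}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\tp}{\mathsf T}

\title[The distribution of the number of homomorphisms to a random module]{Uniform Limit Laws for Homomorphisms to Random Modules over Free Group Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

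\begin{document}

\begin{abstract}
Let $F$ be a finitely generated free group, let $L$ be a finitely presented $\mathbb F_q[F]$-module, and let $V_n$ be a random $\mathbb F_q[F]$-module of dimension $n$. De la Nuez Gonz\'alez and Jaikin-Zapirain found the asymptotics of the average of $|\Hom(L,V_n)|$ for fixed $L$. We determine its distribution, uniformly in $L$ and $q$.

Suppose that $L$ has a linear presentation with $m$ generators. We show that $\dim\Hom(L,V_n)=\rho(L)n+h$ with an explicit probability of Cohen--Lenstra type, up to an error $q^{C-cn/m}$, for every $h\le\sqrt{n/m}$. The range $m=o(n)$ is optimal, and it is much larger than the range $m=O(\sqrt n)$ in which the formula for the average can hold. For fixed $L$, the error is $O(q^{-n})$, both in total variation and for all real moments.

The main tool is a bound for the number of quotients of a matrix pencil with a given Euler characteristic.
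\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be the free group with basis $x_1,\ldots,x_d$, and put $K=\mathbb F_q$ and $R=K[F]$. If the $x_i$ act by independent uniform elements of $\GL_n(q)$, then $K^n$ becomes a random right $R$-module $V_n$. Every finitely presented right $R$-module $L$ thus gives a random variable $|\Hom_R(L,V_n)|$, whose mean is denoted by $\Lambda_L(n)$.

\begin{Question}\label{question}
What is the distribution of $|\Hom_R(L,V_n)|$ for large $n$? How large must $n$ be, in terms of $L$, for the asymptotic answer to apply?
\end{Question}

For $L=R/(w-1)R$, the homomorphisms are the vectors fixed by the word $w$. When $w=x_1$, their distribution was computed by Rudvalis and Shinoda; see \cite{FS16}. Ernst-West, Puder, and Seidel proved that every $w\ne1$ that is not a proper power has the same limit law \cite[Theorem~1.13]{EPS24}. The limits of the moments were also found by Eberhard and Jezernik \cite{EJ22}.

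General modules were considered by de la Nuez Gonz\'alez and Jaikin-Zapirain. Write $\chi(L)=r-s$ if $L$ is the quotient of $R^r$ by a free submodule of rank $s$, and let $A(L)$ be the set of nonzero submodules of $L$ without nonzero free quotients. They proved in \cite[Theorem~1.1]{NJ26} that $A(L)$ is finite and that, for fixed $L$,
\begin{equation}\label{NJ}
\Lambda_L(n)=q^{\chi(L)n}+\sum_{N\in A(L)}q^{\chi(L/N)n}\bigl(1+O(q^{-n})\bigr).
\end{equation}
Let $\rho(L)$ be the maximum of $\chi(L/N)$ over $N\in A(L)\cup\{0\}$, and let $\omega(L)$ be the number of $N$ attaining it. Then \eqref{NJ} gives
\begin{equation}\label{leading}
\Lambda_L(n)=q^{\rho(L)n}\bigl(\omega(L)+O(q^{-n})\bigr).
\end{equation}

In this paper, we pass from the average to the distribution of
\[
\xi_L(n)=\dim_K\Hom_R(L,V_n)-\rho(L)n,
\]
and we allow $L$ and $q$ to vary with $n$. We say that $L$ has \textbf{size at most} $m\geq1$ if it has a presentation with at most $m$ generators $e_j$ whose relations are $K$-linear combinations of the elements $e_j$ and $e_jx_i$. Every finitely presented module has such a presentation; see \cite[Proposition~2.3]{NJ26}. For example, $R/(w-1)R$ has size at most the length $|w|$ if $w\neq1$.

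To describe the limit law, let $B$ be a finite-dimensional $K$-algebra. By a $B$-module we mean a finite left $B$-module. For a simple $B$-module $S$, put $K_S=\End_B(S)$ and $q_S=|K_S|$. The \textbf{Cohen--Lenstra measure} on isomorphism classes of $B$-modules is
\[
\mu_B(Y)=\frac1{|\Aut_B(Y)|}\prod_S\ \prod_{i>\epsilon_S(Y)}(1-q_S^{-i}),
\qquad
\epsilon_S(Y)=\dim_{K_S}\Hom_B(Y,S)-\dim_{K_S}\Ext^1_B(Y,S).
\]
In particular, $\mu_B(Y)=0$ if some $\epsilon_S(Y)$ is negative. This is the limit law of the cokernel of a large uniform square matrix over $B$. Measures of this kind go back to \cite{CL84,FW89}, and a general theory is given in \cite{SW22}. For a $B$-module $W$, define
\[
\nu_{B,W}(h)=\mu_B\{Y\mid\dim_K\Hom_B(Y,W)=h\}.
\]
Throughout the paper, $c$ and $C$ denote positive constants that depend only on $d$.

\begin{teo}\label{main}
Let $L$ be a right $R$-module of size at most $m$. Then $\xi_L(n)\geq0$, and there are a finite-dimensional $K$-algebra $B$ and a faithful $B$-module $W$, with $0\le\dim_KW\le m$, such that $\nu_L=\nu_{B,W}$ has the following properties.
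\begin{enumerate}
\item[(a)] For all $n\geq1$ and $t\geq1$,
\[
\sum_{h\le t}\bigl|\PP(\xi_L(n)=h)-\nu_L(h)\bigr|\le q^{\,C-c\min\{n/m,\ n^2/(tm)^2\}}.
\]
\item[(b)] For all $n\geq3m$ and $y\geq0$,
\[
\PP(\xi_L(n)\geq ym)\le q^{\,C-cy^2}.
\]
\item[(c)] For every real number $s$,
\[
\sum_{h\geq0}q^{sh}\bigl|\PP(\xi_L(n)=h)-\nu_L(h)\bigr|=O(q^{-n}),
\]
where the implied constant depends on $L$ and $s$.
\end{enumerate}
\end{teo}

Thus, for each $h$, the limit law applies as soon as $m=o(n)$, with no hypothesis on the structure of $L$. For instance,
\[
\PP\bigl(\dim_K\Hom_R(L,V_n)=\rho(L)n\bigr)=\prod_S\prod_{i\geq1}(1-q_S^{-i})+O(q^{C-cn/m}).
\]
This may be compared with the theorem of Derksen and Makam \cite{DM17}: over an infinite field, a linear pencil of size $m$ that is invertible at some tuple of matrices is invertible at generic $n\times n$ matrices for all $n\geq m-1$.

For the total variation distance we obtain the following bounds.

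\begin{cor}\label{tv}
In the notation of Theorem~\ref{main},
\[
\sum_{h\geq0}\bigl|\PP(\xi_L(n)=h)-\nu_L(h)\bigr|\le
\begin{cases}
q^{C-cn/m^2}&\text{for every }L,\\
q^{C-cn/m}&\text{if $W$ is semisimple},\\
q^{C-c\min\{n,\,n^2/m^2\}}&\text{if }W=0.
\end{cases}
\]
\end{cor}

We now compare these results with the earlier ones. The sum $\sum_hq^h\nu_L(h)$ is the number of submodules of $W$, and it equals $\omega(L)$. Hence Theorem~\ref{main}(c) extends \eqref{leading}, with the same error term, from the first moment to all real moments. If $w\ne1$ is not a proper power, then $\omega(R/(w-1)R)=2$ by \cite[Theorem~1.2]{EPS24}, so $W$ is simple. The law of Rudvalis and Shinoda therefore holds for $w$ with error $q^{C-cn/|w|}$ in total variation.

Our last result determines, up to a constant factor, the range in which \eqref{NJ} holds uniformly. It also shows that the range in Theorem~\ref{main} cannot be enlarged. As in \cite{NJ26}, for $L$ not free, let $f(L)$ be the minimum of $\chi$ on $A(L)$, and let $\CR(L)$ be the set on which it is attained.

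\begin{teo}\label{range}
\begin{enumerate}
\item[(a)] If $L$ is not free and has size at most $m$, and if $n\geq(d+1)m$, then
\[
\Lambda_L(n)=q^{\chi(L)n}+q^{(\chi(L)-f(L))n}\bigl(|\CR(L)|+\theta\bigr),\qquad|\theta|\le q^{Cm^2-n}.
\]
\item[(b)] Let $d\geq2$ and $m\geq2$. There is a module $L_m$ of size at most $2m$ with $\rho(L_m)=0$ and $W=0$, so that $\Lambda_{L_m}(n)\to1$, such that, for all $n\geq m$,
\[
\Lambda_{L_m}(n)\geq\tfrac12q^{\lfloor m^2/4\rfloor-n}
\qquad\text{and}\qquad
\PP(\xi_{L_m}(n)\neq0)\geq\tfrac12q^{-\min\{n+1,\ (n/m+1)^2\}}.
\]
\end{enumerate}
\end{teo}

By part (b), the condition $m=o(n)$ is necessary for fixed $q$, already for $h=0$. The error term in Theorem~\ref{main}(c) is optimal, and so is the last bound in Corollary~\ref{tv}, up to the constants. Two points remain open. We do not know whether the exponent $n/m$ is optimal. We also do not know whether convergence in total variation holds in the whole range $m=o(n)$ when $W$ is not semisimple, since Theorem~\ref{main}(a) covers only the values $h=o(n/m)$.

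When $\sqrt n\ll m\ll n$, the module $L_m$ almost never has a nonzero homomorphism to $V_n$, although the average number of homomorphisms is exponentially large. So the moments cannot be used directly. Instead, we isolate one unlikely event, which does not depend on $L$, and bound the moments on its complement. The bound rests on Proposition~\ref{count}, whose proof adapts to subspaces the branching argument for important separators in graphs \cite{Ma06}; see \cite{OS26} for a related result on set functions. We then identify the law by double counting. This step combines the exposure of columns, familiar from work on random cokernels such as \cite{Map13}, with a $q$-analogue of Brun's sieve. Formula \eqref{NJ} is used only to identify $\rho(L)$ and $\omega(L)$ and to prove Theorem~\ref{range}(a).

\section{Pencils}

This section contains the algebraic part of the argument. Dimensions and duals are taken over $K$ unless otherwise indicated.

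\subsection{Semistable and negative pencils}

A \textbf{pencil} is a tuple $\cP=(U,M,(\alpha_i\colon U\to M)_{i=0}^d)$ of finite-dimensional $K$-vector spaces and linear maps, that is, a representation of a Kronecker quiver. We call $M$ its \textbf{base space} and put
\[
m(\cP)=\dim M,\qquad\chi(\cP)=\dim M-\dim U,\qquad\cP^*=(M^*,U^*,(\alpha_i^*)).
\]
With $x_0=1$, the pencil $\cP$ presents the module
\[
L(\cP)=(M\otimes_KR)\Big/\Bigl\langle\sum_{i=0}^d\alpha_i(v)\otimes x_i\Bigm|v\in U\Bigr\rangle.
\]
The modules of size at most $m$ are exactly the $L(\cP)$ with $m(\cP)\le m$.

Let $\rho(\cP)\geq0$ be the maximum of $\chi$ on the quotients of $\cP$. A quotient of $\cP\oplus\cP'$ is an extension of a quotient of one summand by a quotient of the other. Hence $\rho$ is additive on direct sums.

For a subspace $N\le M$, put $U_N=\bigcap_i\alpha_i^{-1}(N)$. Let $\cP_N$ be the subpencil $(U_N,N)$, and write $\cP/N$ for $\cP/\cP_N$. The \textbf{defect} of $N$ is
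\[
\delta(N)=\rho(\cP)-\chi(\cP/N)\geq0.
\]
Since $U_{N\cap N'}=U_N\cap U_{N'}$ and $U_{N+N'}\supseteq U_N+U_{N'}$, we have
\begin{equation}\label{submodular}
\delta(N+N')+\delta(N\cap N')\le\delta(N)+\delta(N').
\end{equation}

A pencil is \textbf{negative} if $\chi<0$ on all its nonzero quotients. It is \textbf{semistable} if $\chi(\cP)=\rho(\cP)=0$; equivalently, if $\chi(\cP)=0$ and $\chi\geq0$ on all subpencils. Semistable pencils are closed under duals, direct sums, kernels and cokernels, so they form an abelian category of finite length; see \cite{Ki94}. Its simple objects are called \textbf{stable}. If $\cS$ is stable, then $K_\cS=\End(\cS)$ is a finite field, and we denote by $a_\cS$ the dimension of the base space over $K_\cS$.

\begin{lem}\label{filtration}
Every pencil $\cP$ has subpencils $\cP_1\le\cP_2$ such that $\cP_1$ and $(\cP/\cP_2)^*$ are negative, $\cP_2/\cP_1$ is semistable, and $\chi(\cP/\cP_2)=\rho(\cP)$. The base spaces of $\cP_1$, $(\cP/\cP_2)^*$ and $\cP_2/\cP_1$ have dimension at most $m(\cP)$.
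\end{lem}

\begin{proof}
The function $\chi$ is modular on subpencils, so its minimizers are closed under sums and intersections. Let $\cP_1$ be the smallest minimizer and $\cP_2$ the largest. The first assertion follows from the additivity of $\chi$. The second follows because $\chi(\cP/\cP_2)\geq0$.
\end{proof}

We call $\cP_2/\cP_1$ the \textbf{semistable part} of $\cP$.

\subsection{Thin quotients}

Let $k\geq0$ be an integer. A pencil is \textbf{$k$-thin} if it has no subpencil isomorphic to $\cS^{ka_\cS+1}$ with $\cS$ stable. A space of dimension $m$ has about $q^{m^2/4}$ subspaces. For thin quotients, the exponent becomes linear in $m$.

\begin{pro}\label{count}
Let $\cP$ be a pencil with $m(\cP)\le m$, and let $j,k\geq0$. There are at most $q^{(2j+k)m}$ subspaces $N$ such that $\delta(N)=j$ and $\cP/N$ is $k$-thin.
\end{pro}

\begin{proof}
We show that such an $N$ can be recovered from $j$ vectors of $M$ and $j+k$ linear functionals on $M$.

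We first choose vectors $v_1,\ldots,v_j\in N$ and functionals $\zeta_1,\ldots,\zeta_j$ vanishing on $N$. Suppose that $i<j$ pairs have been chosen. Let $I_i$ be the set of subspaces that contain $v_1,\ldots,v_i$ and are annihilated by $\zeta_1,\ldots,\zeta_i$. Let $\mathcal L_i$ be the set of minimizers of $\delta$ on $I_i$. By \eqref{submodular}, it is closed under sums and intersections.

If $N\in\mathcal L_i$, take $v_{i+1}=0$ and $\zeta_{i+1}=0$. Otherwise, we choose the new pair so that $I_{i+1}$ is disjoint from $\mathcal L_i$. If some $v\in N$ lies in no member of $\mathcal L_i$, take the pair $(v,0)$. If not, every $v\in N$ lies in a smallest member $N_v$ of $\mathcal L_i$. The sum of the $N_v$ belongs to $\mathcal L_i$ and contains $N$, so it is strictly larger than $N$. Hence $N_v\not\le N$ for some $v\in N$. Take this $v$, together with a functional that vanishes on $N$ but not on $N_v$.

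Each step with $N\notin\mathcal L_i$ increases the minimum of $\delta$. Since $N\in I_j$ and $\delta(N)=j$, it follows that $N\in\mathcal L_j$.

Let $N^+$ be the largest member of $\mathcal L_j$, and put $\cT=\cP_{N^+}/\cP_N$. Then $\chi(\cT)=0$, and a subpencil of $\cT$ with base space $N'/N$ has $\chi\geq\delta(N')-\delta(N)\geq0$. So $\cT$ is semistable. It is a subpencil of $\cP/N$, and therefore the sum of its stable subpencils has the form $\bigoplus_\cS\cS^{r_\cS}$ with $r_\cS\le ka_\cS$.

We claim that there are $k$ functionals on $N^+/N$ whose common kernel contains the base space of no stable subpencil. Each stable subpencil lies in one isotypic summand, so we may work in $\cS^r$, with $r\le ka_\cS$. Split the $r$ copies into $k$ groups of at most $a_\cS$ copies. On each group use the functional $(z_l)_l\mapsto\sum_l\eta_l(z_l)$, where the $\eta_l$ are $K_\cS$-linearly independent elements of the dual of the base space of $\cS$. A stable subpencil is the image of a nonzero element of $\Hom(\cS,\cS^r)=K_\cS^r$, and such an element is not annihilated by all $k$ functionals. This proves the claim.

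Lift these functionals to $N^+$ and extend them to $M$. If $N'\in\mathcal L_j$ lies in their common kernel, then so does $N+N'\in\mathcal L_j$. The semistable pencil $\cP_{N+N'}/\cP_N$ then has no stable subpencil, so $N'\le N$. Thus $N$ is the largest member of $\mathcal L_j$ in the common kernel.
\end{proof}

\subsection{The algebra of a semistable pencil}

Let $B$ be a finite-dimensional $K$-algebra with distinguished elements $b_0,\ldots,b_d$. We call $B$ \textbf{admissible} if, for every $B$-module $Y$, the pencil $(Y,Y,(b_i))$ is semistable, and its only subpencils with $\chi=0$ are the $(Y',Y')$ with $Y'$ a submodule. Quotients of an admissible algebra are admissible, and so is its opposite, by duality. We put
\[
\cP(Y)=(Y,Y,(b_i))^*.
\]
By considering graphs of morphisms, we see that the contravariant functor $Y\mapsto\cP(Y)$ is fully faithful. In particular, nonisomorphic simple modules give nonisomorphic stable pencils, with the same endomorphism fields.

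\begin{pro}\label{algebra}
Every semistable pencil $\cT$ is isomorphic to $\cP(W)$ for a faithful module $W$ over an admissible algebra.
\end{pro}

\begin{proof}
Let $\mathcal C$ be the category of subquotients of powers of $\cT^*$, taken in the category of semistable pencils. The base space is an exact faithful $K$-linear functor on $\mathcal C$. By \cite[Lemma~2.13]{DM82}, such a functor induces an equivalence of $\mathcal C$ with the category of finite modules over its endomorphism algebra $B$, and $B$ acts faithfully on the module $W$ corresponding to $\cT^*$.

The functor $(U,M,(\alpha_i))\mapsto U$ is also exact. It is therefore isomorphic to $Q\otimes_B-$ for a finite projective right $B$-module $Q$. We have $\dim(Q\otimes_BS)=\dim S$ for every simple $S$, so $Q\cong B$. After this identification, the $\alpha_i$ are endomorphisms of the forgetful functor, that is, elements $b_i\in B$. Thus the object corresponding to a module $Y$ is $(Y,Y,(b_i))$. Its subpencils with $\chi=0$ are semistable, so they are subobjects in $\mathcal C$ and come from submodules.
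\end{proof}

\section{Counting solutions of a random linear system}

Let $X=(X_0,\ldots,X_d)$ be a tuple of $n'\times n$ matrices over $K$. For a pencil $\cP$, let $H_X(\cP)$ be the kernel of
\begin{equation}\label{evaluation}
\Hom_K(M,K^n)\longrightarrow\Hom_K(U,K^{n'}),\qquad\phi\longmapsto\sum_iX_i\phi\alpha_i.
\end{equation}
The cokernel of this map is dual to $H_{X^\tp}(\cP^*)$. If all the $X_i$ are invertible, and $V$ is the module $K^n$ with $v\cdot x_i=X_0^{-1}X_iv$, then
\begin{equation}\label{dictionary}
H_X(\cP)=\Hom_R(L(\cP),V).
\end{equation}

From now on, the $X_i$ are independent and uniform among all matrices of their shape. They are $n\times n$ unless otherwise stated. Invertibility will be imposed only at the end.

Suppose that $n'=n-u$ with $u\geq0$. If $\phi$ has kernel $N$, then $(\phi\alpha_i)_i\colon U\to(K^n)^{d+1}$ has kernel $U_N$. So $\phi\in H_X(\cP)$ with probability $q^{-n'\dim(U/U_N)}$. There are at most $q^{n\dim(M/N)}$ such maps $\phi$, and hence
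\begin{equation}\label{first}
\EE\,|\{\phi\in H_X(\cP)\mid\ker\phi=N\}|\le q^{(n-u)\chi(\cP/N)+u\,m(\cP)}.
\end{equation}

We say that $X$ is \textbf{$k$-thin} if there is no stable $\cS$ for which $H_X(\cS^{ka_\cS+1})$ contains an injective map. In this case, $\cP/\ker\phi$ is $k$-thin for every pencil $\cP$ and every $\phi\in H_X(\cP)$.

\begin{lem}\label{thin}
\begin{enumerate}
\item[(a)] If $k^2>d+1$, then
\[
\PP(X\text{ is not $k$-thin})\le\sum_{\cS\text{ stable}}|\GL_{ka_\cS+1}(K_\cS)|^{-1}\le16q^{d+1-k^2}.
\]
\item[(b)] If $u$ rows, or $u$ columns, are added to or deleted from a $k$-thin tuple of any shape, then the result is $(k+u)$-thin.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The group $\GL_r(K_\cS)$ acts freely on the injective elements of $H_X(\cS^r)$, and their expected number is at most $1$ by \eqref{first}. This gives the first inequality. A stable pencil with $[K_\cS:K]=l$ and $a_\cS=a$ is given by $d+1$ matrices of size $a$ over $\mathbb F_{q^l}$, so there are at most $q^{(d+1)la^2}$ of them. Since $|\GL_r(q^l)|\geq\frac14q^{lr^2}$, the sum is at most $4\sum_{l,a\geq1}z^{la^2}\le16z$, where $z=q^{d+1-k^2}\le\frac12$.

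(b) Adding rows and deleting columns create no solutions. In the other two cases, let $\phi$ be an injective solution for $\cS^r$ and the new tuple. For $\iota\in\Hom(\cS,\cS^r)=K_\cS^r$, the map $\phi\iota$ is a solution for the old tuple provided that it satisfies the $u$ deleted rows, or that its $u$ new coordinates vanish. Either requirement amounts to $ua_\cS$ linear conditions on $\iota$ over $K_\cS$. Hence $r-ua_\cS\le ka_\cS$.
\end{proof}

We write $\EE[\,\cdot\,;\Omega]$ for the integral over an event $\Omega$.

\begin{pro}\label{key}
Let $m(\cP)\le m$, and let $X$ have shape $(n-u)\times n$.
\begin{enumerate}
\item[(a)] If $u=0$ and $n>2m$, then $\EE[\,|H_X(\cP)|;X\text{ is $k$-thin}\,]\le2q^{\rho(\cP)n+km}$.
\item[(b)] If $\rho(\cP)=0$, then the probability that $X$ is $k$-thin and some $\phi\in H_X(\cP)$ has $\delta(\ker\phi)>0$ is at most $2q^{(k+u+2)m+u-n}$.
\end{enumerate}
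\end{pro}

\begin{proof}
By Proposition~\ref{count} and \eqref{first}, the expected number of $\phi\in H_X(\cP)$ with $\delta(\ker\phi)=j$ and $\cP/\ker\phi$ $k$-thin is at most
\[
q^{(n-u)\rho(\cP)+(k+u)m}\,q^{-j(n-u-2m)}.
\]
Sum over $j\geq0$ for (a), and over $j\geq1$ for (b). If $n-u\le2m$, then (b) is trivial.
\end{proof}

\begin{cor}\label{tail}
Let $m(\cP)\le m$.
\begin{enumerate}
\item[(a)] If $n\geq3m$ and $y\geq0$, then $\PP(\dim H_X(\cP)\geq\rho(\cP)n+ym)\le q^{C-cy^2}$.
\item[(b)] If $\cP$ is negative, then $\PP(H_X(\cP)\neq0)\le q^{C-c\min\{n,\,n^2/m^2\}}$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) The event is empty if $y>n$, and the bound is trivial for bounded $y$. Put $k=\lfloor y/2\rfloor$ and $r=\lfloor n/3m\rfloor$, so that $n/6\le rm\le n/3$. Apply Proposition~\ref{key}(a) to $\cP^r$. By Markov's inequality and Lemma~\ref{thin}, the probability is at most $2q^{-kn/6}+16q^{d+1-k^2}$, and $n\geq2k$.

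(b) We may assume that $n/m$ is large. Every proper subspace has positive defect. With $k=\lfloor n/2m\rfloor-2$, Proposition~\ref{key}(b) and Lemma~\ref{thin} give the bound $2q^{-n/2}+16q^{d+1-k^2}$.
\end{proof}

For fixed pencils, no truncation is needed.

\begin{lem}\label{fixed}
Let $\cT$ be semistable, and let $\cP_0=(U_0,M_0,(\alpha_i))$ be negative. Let $X^-$ be obtained from $X$ by deleting $u$ prescribed rows. Then
\[
\EE|H_X(\cT)|=O(1)\qquad\text{and}\qquad
\EE\bigl[|H_X(\cT)|\,(|H_{X^-}(\cP_0)|-1)\bigr]=O(q^{u\dim U_0-n}),
\]
with constants depending only on $\cT$ and $\cP_0$.
\end{lem}

\begin{proof}
The first estimate follows from \eqref{first}. The second expectation counts pairs of solutions whose second component is nonzero. Restoring the deleted rows imposes at most $u\dim U_0$ further linear conditions on $X$ for each pair, so it suffices to treat $u=0$. A quotient of $\cT\oplus\cP_0$ in which $\cP_0$ has nonzero image has $\chi<0$. Now apply \eqref{first} again.
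\end{proof}

We can now reduce the problem to the semistable part.

\begin{pro}\label{reduction}
Let $m(\cP)\le m$, and let $\cT$ be the semistable part of $\cP$. Put $\xi=\dim H_X(\cP)-\rho(\cP)n$ and $\xi'=\dim H_X(\cT)$. Then $\xi\geq0$ and
\[
\PP(\xi\neq\xi')\le q^{C-c\min\{n,\,n^2/m^2\}}.
\]
Moreover, for fixed $\cP$ and $s$, we have $\EE[q^{s\xi}+q^{s\xi'};\xi\neq\xi']=O(q^{-n})$.
\end{pro}

\begin{proof}
In the notation of Lemma~\ref{filtration}, put $h_1=\dim H_X(\cP_1)$ and $h_2=\dim H_{X^\tp}((\cP/\cP_2)^*)$. Then $\dim H_X(\cP/\cP_2)=\rho(\cP)n+h_2$. The snake lemma for the maps \eqref{evaluation} shows that $0\le\xi\le\xi'+h_1+h_2$, and that $\xi=\xi'$ if $h_1=h_2=0$. The first bound now follows from Corollary~\ref{tail}(b).

For the second, we may assume that $s$ is a positive integer. If $h_1+h_2>0$, then
\[
q^{s(\xi'+h_1+h_2)}\le2q^{s\xi'}\bigl((q^{2sh_1}-1)+(q^{2sh_2}-1)\bigr).
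\]
Since also $\xi'=\dim H_{X^\tp}(\cT^*)$, Lemma~\ref{fixed}, applied to powers of our pencils, bounds both terms.
\end{proof}

\section{The distribution of the cokernel}

Let $B$ be a nonzero finite-dimensional $K$-algebra with radical $J$. Let $S_1,\ldots,S_\ell$ be its simple modules, in order of nonincreasing dimension, and put
\[
\sigma=\sum_i\dim S_i,\qquad q_i=q_{S_i},\qquad a_i=\dim_{K_{S_i}}S_i.
\]
For a matrix $Z$ over $B$ with $n$ columns, let $\cok Z$ be the quotient of $B^n$ by the left submodule generated by the rows. Thus,
\[
\Hom_B(\cok Z,Y)=\{y\in Y^n\mid Zy=0\}.
\]
Let $\pi_k$ be the law of $\cok Z$ for a uniform $k\times k$ matrix $Z$. Let $g_k(Y)$ be the probability that $k$ independent uniform elements generate $Y$, and put
\[
\kappa_k=\prod_{j=1}^\ell\ \prod_{i>ka_j}(1-q_j^{-i})\geq4^{-\ell}.
\]
The first two parts of the next lemma are a standard computation; compare \cite{FW89,SW22}.

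\begin{lem}\label{haar}
\begin{enumerate}
\item[(a)] We have $\pi_k(Y)=g_k(Y)\mu_B(Y)/\kappa_k$. If $Y$ is $k$-generated, then $g_k(Y)\geq4^{-\ell}$.
\item[(b)] The measure $\mu_B$ has total mass $1$, and it is the limit of the $\pi_k$. For every $B$-module $Y'$, we have $\sum_Y\mu_B(Y)|\Sur_B(Y,Y')|=1$.
\item[(c)] If $W$ is faithful and $\mu_B(Y)>0$, then $\dim Y\le\dim W\cdot\dim\Hom_B(Y,W)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $Q/JQ\cong\bigoplus_jS_j^{t_j}$. Evaluation at $k$ uniform elements of $Q$ gives independent uniform $K_{S_j}$-linear maps $\Hom_B(Q,S_j)\to S_j^k$. The elements generate $Q$ if and only if all these maps are injective. Hence
\[
g_k(Q)=\prod_j\ \prod_{ka_j-t_j<i\le ka_j}(1-q_j^{-i}),
\]
which is either $0$ or at least $4^{-\ell}$. If $B^k/Q\cong Y$, then $ka_j-t_j=\epsilon_{S_j}(Y)$ by the long exact sequence for $\Ext$. There are $g_k(Y)|Y|^k/|\Aut_B(Y)|$ such submodules $Q$, and each is the row module of $Z$ with probability $|Y|^{-k}g_k(Q)$. This gives the formula.

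(b) We have $\sum_Y\pi_k(Y)|\Sur_B(Y,Y')|=g_k(Y')$. As $k\to\infty$, both $g_k$ and $\kappa_k$ increase to $1$. Apply (a) and monotone convergence; the case $Y'=0$ gives the total mass.

(c) By (a), $Y=\cok Z$ for some $k\times k$ matrix $Z$. So $\dim\Hom_B(Y,W)=\dim(W^k/ZW^k)$, and this number does not increase when $W$ is replaced by a quotient. Since $W$ is faithful, $B^*$ is a quotient of $W^{\dim W}$. Finally, $\Hom_B(Y,B^*)\cong Y^*$.
\end{proof}

For $\theta\in\{0,1\}$, let $\mathcal D_\theta$ be the set of $\mathbf r\in\mathbb Z_{\geq0}^\ell$ such that $r_1+\cdots+r_i\le ki-\theta$ for $1\le i\le\ell$. Write $S^{\mathbf r}=\bigoplus_jS_j^{r_j}$. Summation by parts shows that $\dim S^{\mathbf r}\le k\sigma$ for $\mathbf r\in\mathcal D_\theta$. The equation $r_1+\cdots+r_i=ki-\theta$ has at most $2^{(k+1)i}$ solutions, and each satisfies $\sum r_j^2\geq(k-1)^2i$. Therefore, for $k\geq1$,
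\begin{equation}\label{eta}
\sum_{i\geq1}16^i\sum_{r_1+\cdots+r_i=ki-\theta}q^{-\frac12\sum r_j^2}\le\eta_k:=\sum_{i\geq1}\bigl(2^{k+5}q^{-(k-1)^2/2}\bigr)^i.
\end{equation}
If $k$ exceeds an absolute constant, then $\eta_k\le q^{-k^2/4}$.

The following lemma is a version of Brun's sieve. Its relative error does not depend on $\ell$.

\begin{lem}\label{sieve}
Let $k\geq2$ be even, and let $Q$ be a $k$-generated $B$-module. Let $\mathsf Q$ be a random submodule of $Q$ such that $\PP(\mathsf Q\le Q')=|Q/Q'|^{-k}$ whenever $Q/Q'$ is semisimple of dimension at most $k\sigma$. Then
\[
|\PP(\mathsf Q=Q)-g_k(Q)|\le\eta_k\,g_k(Q).
\]
\end{lem}

\begin{proof}
Write $Q/(\mathsf Q+JQ)\cong S^{\mathbf h}$. By Nakayama's lemma, $\mathsf Q=Q$ if and only if $\mathbf h=0$. Put
\[
w_j(r)=q_j^{\binom r2}\binom{h_j}{r}_{q_j},\qquad
\Theta_\theta=\sum_{\mathbf r\in\mathcal D_\theta}\prod_j(-1)^{r_j}w_j(r_j).
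\]
The product $\prod_j\binom{h_j}{r_j}_{q_j}$ counts the submodules $Q'\geq\mathsf Q$ with $Q/Q'\cong S^{\mathbf r}$. So $\EE\Theta_\theta$ is determined by the hypothesis.

For $h\geq1$, the $q$-Pascal rule gives
\[
\sum_{r=0}^{p}(-1)^rq^{\binom r2}\binom hr_q=(-1)^pq^{\binom{p+1}2}\binom{h-1}p_q
\qquad\text{and}\qquad
q^p\binom{h-1}p_q\le\binom hp_q.
\]
Thus $\sum_{r\le p}(-1)^rw_j(r)=\mathbf 1_{h_j=0}+(-1)^p\vartheta\,w_j(p)$ for some $\vartheta\in[0,1]$. Start with $\prod_j\mathbf 1_{h_j=0}$, and replace the factors by these truncated sums in turn, taking $p=ki-\theta-\sum_{j<i}r_j$ at the $i$-th step. The result is $\Theta_\theta$. Since $k$ is even, every error term has sign $(-1)^\theta$. Hence
\begin{equation}\label{bonferroni}
0\le(-1)^\theta(\Theta_\theta-\mathbf 1_{\mathbf h=0})\le
\sum_{i=1}^\ell\ \sum_{r_1+\cdots+r_i=ki-\theta}\ \prod_{j\le i}w_j(r_j)\prod_{j>i}\mathbf 1_{h_j=0}.
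\end{equation}
In particular, $\EE\Theta_1\le\PP(\mathsf Q=Q)\le\EE\Theta_0$.

To estimate $\EE\Theta_\theta$, we may take $\mathsf Q$ to be generated by $k$ independent uniform elements. Then the $h_j$ are independent and $\PP(h_j=0)\geq\frac14$. The multiplicity $t_j$ of $S_j$ in $Q/JQ$ is at most $ka_j$, so
\[
\EE w_j(r)=q_j^{\binom r2}\binom{t_j}r_{q_j}q_j^{-ka_jr}\le4q^{-r^2/2}.
\]
By \eqref{eta}, the right-hand side of \eqref{bonferroni} has mean at most $\eta_kg_k(Q)$.
\end{proof}

Assume now that $B$ is admissible, and put $X_B=\sum_iX_i\otimes b_i$. This is a matrix over $B$ with entries in the span of $b_0,\ldots,b_d$. Identifying $Y^n$ with $\Hom_K(Y^*,K^n)$, we obtain
\begin{equation}\label{represent}
\Hom_B(\cok X_B,Y)=H_X(\cP(Y)).
\end{equation}
We call $X$ \textbf{$Y$-regular} if, for every $y\in Y^n$ with $X_By=0$, the $K$-span of the coordinates of $y$ is a submodule. If $y$ corresponds to $\phi$, then $\ker\phi$ is the annihilator of this span. By admissibility, $X$ is $Y$-regular provided that $\delta(\ker\phi)=0$ for all $\phi\in H_X(\cP(Y))$. So Proposition~\ref{key}(b) bounds the probability that $X$ is thin but not $Y$-regular. We use the same terminology for the modules $Y^*$ over the opposite algebra.

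For $0\le k\le n$, let $X'$ consist of the first $n-k$ columns of $X$, and let $\Sigma_k$ be the event $\cok X'_B=0$. Equivalently, $\Sigma_k$ says that the last $k$ standard generators generate $\cok X_B$. We shall compute the probability of $\Sigma_k\cap\{\cok X_B\cong Y\}$ in two ways.

\begin{lem}\label{twoways}
\begin{enumerate}
\item[(a)] Suppose that $\cok X_B\cong Y$ and that $X$ is $Y$-regular. Then the proportion of $\tau\in\GL_n(q)$ with $X\tau\in\Sigma_k$ differs from $g_k(Y)$ by at most $q^{k-n}$.
\item[(b)] Fix $X'$ with $\cok X'_B=0$. There is a submodule $\mathsf Q\le B^k$, depending on the last $k$ columns of $X$, such that $\cok X_B\cong B^k/\mathsf Q$ and
\[
\PP(\mathsf Q\le Q\mid X')=|B^k/Q|^{-k}
\]
for every submodule $Q$ for which $X'^\tp$ is $(B^k/Q)^*$-regular.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By regularity, $K^n$ maps onto $\cok X_B$. We have $X\tau\in\Sigma_k$ if and only if the last $k$ rows of $\tau^{-1}$ generate $\cok X_B$. These rows are distributed as $k$ uniform vectors conditioned to be linearly independent, an event of probability at least $1-q^{k-n}$.

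(b) Write $X_B=(X'_B\ \ Z)$. The map $\lambda\mapsto\lambda X'_B$ from $B^n$ to $B^{n-k}$ is onto, so its kernel is free of rank $k$ by the Krull--Schmidt theorem. Let the rows of the $k\times n$ matrix $\Gamma$ form a basis of this kernel. Then $\Gamma$ has a right inverse and $\cok X_B\cong\cok(\Gamma Z)$. Let $\mathsf Q$ be the row module of $\Gamma Z$.

Put $Y=B^k/Q$, and let $y\in Y^k$ be its tuple of standard generators. Then $\mathsf Q\le Q$ if and only if $\Gamma Zy=0$. The vector $\Gamma Zy\in Y^k$ is a $K$-linear function of the last $k$ columns of $X$, and it suffices to show that this function is onto.

Suppose that $\zeta\in(Y^*)^k$ annihilates its image, and put $\lambda=\zeta\Gamma\in(Y^*)^n$. The coordinates of $\lambda$ vanish on all the elements $b_iy_l$. Since $\lambda X'_B=0$, regularity shows that their common kernel $Y_0$ is a submodule. In $Y/Y_0$, each $y_l$ is annihilated by all the $b_i$, and so it is zero by semistability. Hence $Y_0=Y$. Therefore $\lambda=0$ and $\zeta=0$.
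\end{proof}

Write $p(Y)=\PP(\cok X_B\cong Y)$. By Lemma~\ref{haar}(a), $p(Y)>0$ implies $\mu_B(Y)>0$. The next result compares the two measures on all modules of dimension $o(n)$. Note that $\dim B$ does not appear in it.

\begin{pro}\label{uniform}
Let $B$ be admissible. For all $n\geq1$ and $D\geq1$,
\[
\sum_{\dim Y\le D}|p(Y)-\mu_B(Y)|\le q^{C-c\min\{n/\sigma,\ n^2/D^2\}}.
\]
If $B$ is semisimple, then $\sum_Y|p(Y)-\mu_B(Y)|\le q^{C-cn/\sigma}$.
\end{pro}

\begin{proof}
Let $c_0>0$ be a small absolute constant, and let $k$ be the largest even integer not exceeding $c_0\min\{\sqrt{n/\sigma},n/D\}$. We may assume that $k$ is large in terms of $d$, since otherwise the bound is trivial. Replace $D$ by $\max\{D,k\sigma\}$; we still have $kD\le c_0n$. We write $\varepsilon$ for quantities of the form $q^{C-ck^2}$, where the constants may change from line to line. Let $\mathcal Y$ be the set of classes of $k$-generated modules $Y$ with $\dim Y\le D$ and $\mu_B(Y)>0$.

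\textit{Step 1: test modules.} A \textbf{test module} is either a semisimple module of dimension at most $k\sigma$, or a module $B^k/Q'$, where $Q'\le Q\le B^k$, $B^k/Q\in\mathcal Y$, and $Q/Q'$ is semisimple of dimension at most $k\sigma$. Test modules have dimension at most $2D$, and they include the members of $\mathcal Y$.

By the proof of Lemma~\ref{haar}(a), each such $Q$ is $k$-generated, and it is the row module of a uniform $k\times k$ matrix with probability at least $4^{-\ell}q^{-kD}$. So there are at most $4^\ell q^{kD}$ choices for $Q$. There are at most $2^{D+\ell}$ semisimple modules of dimension at most $k\sigma$, and $Q$ has at most $q^{kD}$ homomorphisms to each. As $\ell\le D$, there are at most $q^{3kD}$ test modules.

Let $\beta$ be the probability that, for some test module $Y$, either $X$ is $3k$-thin and not $Y$-regular, or $X'^\tp$ is $2k$-thin and not $Y^*$-regular. By Proposition~\ref{key}(b),
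\[
\beta\le4q^{3kD+2(3k+2)D+k-n}.
\]
Since $c_0$ is small and $k^2\le n$, we obtain
\begin{equation}\label{beta}
4^\ell(\beta+q^{k-n})\le\varepsilon.
\end{equation}

\textit{Step 2: double counting.} Let $\Omega_j$ be the event that $X$ and $X^\tp$ are $j$-thin. Let $\mathcal G$ be the event that $\Sigma_k$ holds and that $X'$ and $X'^\tp$ are $2k$-thin. It depends only on $X'$, and by Lemma~\ref{thin}(b),
\begin{equation}\label{sandwich}
\Sigma_k\cap\Omega_k\subseteq\mathcal G\subseteq\Sigma_k\cap\Omega_{3k}.
\end{equation}
Put $\gamma=\PP(\mathcal G)/\kappa_k$ and, for $Y\in\mathcal Y$,
\[
\widetilde p(Y)=\PP(\cok X_B\cong Y,\ \mathcal G)/g_k(Y).
\]

First condition on $X'$. Suppose that $\mathcal G$ holds and that $X'^\tp$ is regular for the duals of all test modules. Let $B^k/Q\cong Y\in\mathcal Y$. By Lemma~\ref{twoways}(b), the event $\mathsf Q\le Q$ has probability $|Y|^{-k}$, and conditionally on it Lemma~\ref{sieve} applies. Summing over $Q$, we see that $\PP(\cok X_B\cong Y\mid X')$ differs from $\pi_k(Y)$ by at most $\eta_k\pi_k(Y)$. The other $X'$ in $\mathcal G$ have total probability at most $\beta$. Hence, by Lemma~\ref{haar}(a),
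\[
\sum_{Y\in\mathcal Y}|\widetilde p(Y)-\gamma\mu_B(Y)|\le\eta_k\gamma+2\cdot4^\ell\beta.
\]

Next, the substitution $X\mapsto X\tau$ preserves the law of $X$, the class of the cokernel, the events $\Omega_j$, and regularity. So Lemma~\ref{twoways}(a) gives, for $j\in\{k,3k\}$,
\[
\sum_{Y\in\mathcal Y}\left|\frac{\PP(\cok X_B\cong Y,\ \Sigma_k\cap\Omega_j)}{g_k(Y)}-\PP(\cok X_B\cong Y,\ \Omega_j)\right|\le4^\ell(\beta+q^{k-n}).
\]
By Lemma~\ref{thin}(a), $\PP(\Omega_j)\geq1-\varepsilon$. Together with \eqref{beta} and \eqref{sandwich}, this shows that $\sum_{Y\in\mathcal Y}|\widetilde p(Y)-p(Y)|\le\varepsilon$. Consequently,
\begin{equation}\label{proportional}
\sum_{Y\in\mathcal Y}|p(Y)-\gamma\mu_B(Y)|\le\varepsilon(1+\gamma).
\end{equation}

\textit{Step 3: semisimple quotients.} We claim that, with probability at least $1-\varepsilon$ for both $p$ and $\mu_B$, the module $Y$ is $k$-generated and $\dim(Y/JY)\le k\sigma$.

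Let $\mathcal Z$ consist of the following test modules:
\begin{itemize}
\item the $S^{\mathbf r}$ with $\mathbf r=(r_1,\ldots,r_i,0,\ldots,0)\in\mathcal D_0$ and $r_1+\cdots+r_i=ki$, for some $i\geq1$;
\item the $S_j^{ka_j+1}$ of dimension at most $k\sigma$.
\end{itemize}
Suppose that $Y$ has no quotient in $\mathcal Z$, and write $Y/JY\cong S^{\mathbf h}$. Then $\mathbf h\in\mathcal D_0$, since otherwise we could truncate $\mathbf h$ at the first violated inequality. Thus $\dim(Y/JY)\le k\sigma$. It follows that $h_j\le ka_j$ for all $j$, so $Y$ is $k$-generated.

By \eqref{eta} and Lemma~\ref{thin}(a), $\sum_{Y'\in\mathcal Z}|\Aut_B(Y')|^{-1}\le\varepsilon$. The claim for $\mu_B$ now follows from Lemma~\ref{haar}(b). If $X$ is $Y'$-regular, then surjections $\cok X_B\to Y'$ correspond to injective elements of $H_X(\cP(Y'))$, whose expected number is at most $1$ by \eqref{first}. Regularity fails for some $Y'\in\mathcal Z$ with probability at most $\beta+1-\PP(\Omega_k)$. This proves the claim for $p$.

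\textit{Step 4: the value of $\gamma$.} By Nakayama's lemma, $\Sigma_k$ does not change when $B$ is replaced by the admissible algebra $B/J$. Neither do $\mathcal G$, $\sigma$, $\kappa_k$ and $\gamma$. For $B/J$, Step~3 shows that $\mathcal Y$ has mass at least $1-\varepsilon$ for both measures. Hence \eqref{proportional}, applied to $B/J$, gives $|\gamma-1|\le\varepsilon(1+\gamma)$, and so $|\gamma-1|\le\varepsilon$.

Returning to $B$, we obtain $\sum_{Y\in\mathcal Y}|p(Y)-\mu_B(Y)|\le\varepsilon$. By Step~3, the remaining modules of dimension at most $D$ have mass at most $\varepsilon$ for both measures. This proves the first assertion. If $B$ is semisimple, then the whole complement of $\mathcal Y$ has mass at most $\varepsilon$. Starting with $D=\sqrt{n\sigma}$ gives the second assertion.
\end{proof}

For a fixed algebra, the same double counting yields a sharper estimate.

\begin{pro}\label{sharp}
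For a fixed admissible algebra $B$ and a fixed integer $s\geq0$,
\[
\sum_Y|Y|^s\,|p(Y)-\mu_B(Y)|=O(q^{-n}).
\]
\end{pro}

\begin{proof}
Put $b=\dim B$. The implied constants below do not depend on $n$, $k$ or $Y$. Since $|Y|=|\Hom_B(Y,B^*)|$, all moments of $|Y|$ are finite for $\mu_B$, by Lemma~\ref{haar}(b). They are bounded for $p$, by \eqref{represent} and Lemma~\ref{fixed}.

If $X$ fails to be regular for some module, then $K^n$ does not map onto $\cok X_B$. A nonzero functional on $\cok X_B$ vanishing on $K^n$ then gives a nonzero $\phi\colon B\to K^n$ in $H_X(\cP(B^*))$ with $\phi(1)=0$. Thus $H_X(\cP_0)\neq0$, where $\cP_0=\cP(B^*)/K1$. This pencil is negative, by admissibility, because $1$ lies in no proper right ideal. The same argument applies to $X'^\tp$ over the opposite algebra.

Let $\mathcal B_k$ be the event that $X$ or $X'^\tp$ fails to be regular for some module. We have $|\cok X_B|=|H_X(\cP(B^*))|=|H_{X^\tp}(\cP(B^*)^*)|$. So Lemma~\ref{fixed} gives, for each fixed integer $t\geq0$,
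\begin{equation}\label{irregular}
\EE\bigl[\,|\cok X_B|^t;\mathcal B_k\bigr]=O(q^{kb-n}).
\end{equation}

If $\Sigma_k$ holds and $X'^\tp$ is regular for all modules, then Lemma~\ref{twoways}(b) and M\"obius inversion show that the conditional law of $\cok X_B$ is exactly $\pi_k$. Put $\gamma_k=\PP(\Sigma_k)/\kappa_k$. Computing $\PP(\cok X_B\cong Y,\Sigma_k)$ by both parts of Lemma~\ref{twoways}, we obtain, for $k$-generated $Y$,
\begin{equation}\label{pointwise}
|p(Y)-\gamma_k\mu_B(Y)|=O\Bigl(\PP(\cok X_B\cong Y,\ \mathcal B_k)+q^{kb-n}\bigl(p(Y)+\mu_B(Y)\bigr)\Bigr).
\end{equation}
The case $Y=0$ shows that $\gamma_k=\gamma_0+O(q^{kb-n})$. So we may replace $\gamma_k$ by $\gamma_0$ in \eqref{pointwise}.

For each $Y$ with at most $n$ generators, apply \eqref{pointwise} with $k$ equal to its minimal number of generators, so that $q^k\le|Y|$. Multiply by $|Y|^s$ and sum. By \eqref{irregular}, the first terms contribute at most a constant times
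\[
\sum_kq^{-k(b+1)}\,\EE\bigl[\,|\cok X_B|^{s+b+1};\mathcal B_k\bigr]=O(q^{-n}).
\]
The second terms contribute $O(q^{-n})$ by the bounds on the moments. So do the modules that need more than $n$ generators, since they have $p(Y)=0$ and $|Y|>q^n$. Hence
\[
\sum_Y|Y|^s|p(Y)-\gamma_0\mu_B(Y)|=O(q^{-n}).
\]
Comparing total masses gives $\gamma_0=1+O(q^{-n})$.
\end{proof}

It remains to return to the free group.

\begin{proof}[Proof of Theorem~\ref{main}]
Write $L=L(\cP)$ with $m(\cP)\le m$, and let $\cT$ be the semistable part of $\cP$. We first prove the theorem with $\rho(\cP)$ in place of $\rho(L)$. Let $\mathcal I$ be the event that all the $X_i$ are invertible; it has probability at least $4^{-d-1}$. By \eqref{dictionary}, $\xi_L(n)$ is distributed as the variable $\xi$ of Proposition~\ref{reduction}, conditioned on $\mathcal I$. Thus $\xi_L(n)\geq0$, and (b) follows from Corollary~\ref{tail}(a).

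For $0\le i\le d$, let $\mathcal E_i$ be the stable pencil with $U=M=K$, $\alpha_i=1$, and all other maps zero. Then $H_X(\mathcal E_i)=\ker X_i$. Proposition~\ref{algebra}, applied to $\cT\oplus\bigoplus_i\mathcal E_i$, gives an admissible algebra $B^+$ and a faithful module
\[
W^+=W'\oplus E_0\oplus\cdots\oplus E_d,\qquad\cP(W')\cong\cT,\quad\cP(E_i)\cong\mathcal E_i.
\]
The $E_i$ are one-dimensional and pairwise nonisomorphic. Put $Y=\cok X_{B^+}$. By \eqref{represent}, $H_X(\cT)=\Hom_{B^+}(Y,W')$, and $\mathcal I$ is the event that $\Hom_{B^+}(Y,E_i)=0$ for all $i$. So we may regard $\mathcal I$ as a set of modules.

Let $e\in B^+$ be an idempotent that annihilates the $E_i$ and acts as the identity on all other simple modules. Put $e'=1-e$ and $W=eW'$, and let $B$ be the image of $eB^+e$ in $\End_K(W)$. A $k\times k$ matrix $Z$ over $B^+$ has its cokernel in $\mathcal I$ if and only if $e'Ze'$ is invertible over $e'B^+e'$. In this case, its kernel on $W'^k$ is isomorphic to the kernel on $W^k$ of the Schur complement
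\begin{equation}\label{schur}
eZe-eZe'(e'Ze')^{-1}e'Ze.
\end{equation}
If $Z$ is uniform subject to this condition, then \eqref{schur} is uniform over $eB^+e$. Let $k\to\infty$. By Lemma~\ref{haar}(b), the law of $\dim\Hom_{B^+}(Y,W')$ under $\mu_{B^+}(\,\cdot\mid\mathcal I)$ is $\nu_{B,W}$. Moreover,
\[
\mu_{B^+}(\mathcal I)=\prod_{i\geq1}(1-q^{-i})^{d+1},
\]
which differs from $\PP(\mathcal I)$ by at most $(d+1)q^{-n}$.

Every simple $B^+$-module is a composition factor of $W^+$, so $\sigma\le m+d+1$. If $Y\in\mathcal I$ has positive measure and $\dim\Hom_{B^+}(Y,W')\le t$, then $\dim Y\le t(m+d+1)$ by Lemma~\ref{haar}(c). Part (a) now follows from Propositions~\ref{reduction} and~\ref{uniform}.

The module $W'$ embeds in the sum of $m$ copies of $(B^+)^*$, so $|\Hom_{B^+}(Y,W')|\le|Y|^m$. Hence (c) follows from Propositions~\ref{reduction} and~\ref{sharp}.

Finally, by Lemma~\ref{haar}(b), $\sum_hq^h\nu_{B,W}(h)$ is the number of submodules of $W$. By (c) with $s=1$, it is also the limit of $q^{-\rho(\cP)n}\Lambda_L(n)$. Comparison with \eqref{leading} shows that $\rho(\cP)=\rho(L)$ and that this number is $\omega(L)$.
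\end{proof}

\begin{proof}[Proof of Corollary~\ref{tv}]
For the first bound we may assume that $n\geq3m$. Apply Theorem~\ref{main}(a) with $t=\sqrt n$ and Theorem~\ref{main}(b) with $y=\sqrt n/m$. Together they also bound the mass of $\nu_L$ on the values $h>t$.

Suppose that $W$ is semisimple, and let $\overline W$ be the direct sum of the composition factors of $W'$. Then $e\overline W\cong W$ as $eB^+e$-modules. By \eqref{schur}, a square matrix with cokernel in $\mathcal I$ has kernels of the same dimension on $W'$ and on $\overline W$. So we may replace $W'$ by $\overline W$, and $B^+$ by its largest semisimple quotient, and use the second assertion of Proposition~\ref{uniform}.

If $W=0$, then $H_X(\cT)=0$ on $\mathcal I$, and Proposition~\ref{reduction} gives the last bound.
\end{proof}

\section{The range of validity of the asymptotic formulas}

In this section, we prove Theorem~\ref{range}. Part (a) follows from the exact formula of \cite{NJ26} and the maximum principle.

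\begin{proof}[Proof of Theorem~\ref{range}(a)]
Let $M\le L$ be the span of the generators of a linear presentation, with $\dim M\le m$. The space $M+\sum_iMx_i$, with the partial actions $M\to Mx_i$, is a partial module $\mathcal M$ in the sense of \cite{NJ26}. Its dimension $l$ is at most $(d+1)m$. Its enveloping module is generated by $M$ and satisfies the relations of $L$, so the natural map from it to $L$ is an isomorphism.

Put $T_r(z)=\prod_{0\le i<r}(1-q^iz)$. By \cite[Proposition~3.3]{NJ26}, for $n\geq l$ we have $\Lambda_L(n)=q^{\chi(L)n}G(q^{-n})$, where
\[
G(z)=\sum_{\mathcal N}z^{\chi(\mathcal N)}\frac{T_{m(\mathcal M/\mathcal N)}(z)}{\prod_iT_{m_{x_i}(\mathcal M/\mathcal N)}(z)}.
\]
Here $\mathcal N$ runs over the partial submodules of $\mathcal M$, while $m(\cdot)$ and $m_{x_i}(\cdot)$ are the dimensions of the base space and of the domain of $x_i$. There are at most $q^{l^2}$ terms, and $|\chi(\mathcal N)|\le dl$. By the proof of \cite[Theorem~1.1]{NJ26}, $f=f(L)$ is one of the numbers $\chi(\mathcal N)$. Moreover, $\frac14\le|T_r(z)|\le3$ for $r\le l$ and $|z|\le q^{-l}$.

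By \eqref{NJ}, the rational function
\[
z^{-f-1}\bigl(G(z)-1-|\CR(L)|z^f\bigr)
\]
has no pole at $0$, so it is holomorphic on the disc $|z|\le q^{-l}$. Its absolute value is at most $q^{Cm^2}$ on the boundary circle, and hence also at $z=q^{-n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{range}(b)]
Let $E\le V_n$ be the fixed space of $x_1$. The formula of Rudvalis and Shinoda \cite[Theorem~2.1]{FS16} reads
\[
\PP(\dim E=k)=\frac1{|\GL_k(q)|}\sum_{i=0}^{n-k}\frac{(-1)^iq^{\binom i2}}{q^{ki}|\GL_i(q)|}.
\]
The terms decrease in absolute value, so
\begin{equation}\label{RS}
\PP(\dim E=k)\geq\tfrac12q^{-k^2}\qquad(1\le k\le n).
\end{equation}

Define
\[
L_m=\Bigl\langle e_1,\ldots,e_m\Bigm|e_jx_1=e_j\ \ (1\le j\le m),\quad\sum_{j=1}^me_jx_2^{j-1}=0\Bigr\rangle.
\]
With new generators $z_j$, the last relation can be replaced by $z_m=e_m$, $z_j=e_j+z_{j+1}x_2$ for $j<m$, and $z_1=0$. Thus $L_m$ has size at most $2m$. The space $\Hom_R(L_m,V_n)$ is the kernel of
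\[
E^m\longrightarrow V_n,\qquad(v_j)_j\longmapsto\sum_jv_jx_2^{j-1}.
\]

Fix $m$, the action of $x_1$, and a nonzero tuple in $E^m$ whose last nonzero entry is $v_r$. Reveal the vectors $z_r=v_r$ and $z_j=v_j+z_{j+1}x_2$, for $j=r-1,\ldots,1$, one at a time. As long as they are linearly independent, $z_{j+1}x_2$ is uniform outside a subspace of dimension less than $m$. So they remain independent, and in particular $z_1\neq0$, with probability $1-O(q^{-n})$. Since $\EE|E|^m$ is bounded, $\Lambda_{L_m}(n)\to1$. Therefore $\rho(L_m)=0$ and $\omega(L_m)=1$, which means that $W=0$.

On the other hand, $\xi_{L_m}(n)\geq m\dim E-n$. Taking $k=\lfloor m/2\rfloor$ in \eqref{RS} gives
\[
\Lambda_{L_m}(n)\geq\tfrac12q^{mk-k^2-n}=\tfrac12q^{\lfloor m^2/4\rfloor-n}.
\]
Taking $k=\lfloor n/m\rfloor+1$ gives $\PP(\xi_{L_m}(n)\neq0)\geq\frac12q^{-(n/m+1)^2}$. Finally, a nonzero vector $v$ fixed by both $x_1$ and $x_2$ yields the solution $(v,-v,0,\ldots,0)$. By \eqref{RS} with $k=1$, such a vector exists with probability at least $\frac12q^{-n-1}$.
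\end{proof}

The exponent $y^2$ in Theorem~\ref{main}(b) is optimal as well. Indeed, for $L=(R/(x_1-1)R)^m$ we have $\xi_L(n)=m\dim E$, and \eqref{RS} applies.

\begin{thebibliography}{EPS24}

\bibitem[CL84]{CL84} H.~Cohen and H.~W.~Lenstra, Jr., \textit{Heuristics on class groups of number fields}, in: Number Theory, Noordwijkerhout 1983, Lecture Notes in Math. 1068, Springer, 1984, 33--62.

\bibitem[DM82]{DM82} P.~Deligne and J.~S.~Milne, \textit{Tannakian categories}, in: Hodge Cycles, Motives, and Shimura Varieties, Lecture Notes in Math. 900, Springer, 1982, 101--228.

\bibitem[DM17]{DM17} H.~Derksen and V.~Makam, \textit{Polynomial degree bounds for matrix semi-invariants}, Adv. Math. 310 (2017), 44--63.

\bibitem[EJ22]{EJ22} S.~Eberhard and U.~Jezernik, \textit{Babai's conjecture for high-rank classical groups with random generators}, Invent. Math. 227 (2022), 149--210.

\bibitem[EPS24]{EPS24} D.~Ernst-West, D.~Puder, and M.~Seidel, \textit{Word measures on $\GL_N(q)$ and free group algebras}, Algebra Number Theory 18 (2024); arXiv:2110.11099.

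\bibitem[FW89]{FW89} E.~Friedman and L.~C.~Washington, \textit{On the distribution of divisor class groups of curves over a finite field}, in: Th\'eorie des nombres, de Gruyter, 1989, 227--239.

\bibitem[FS16]{FS16} J.~Fulman and D.~Stanton, \textit{On the distribution of the number of fixed vectors for the finite classical groups}, Ann. Comb. 20 (2016), 755--773.

\bibitem[Ki94]{Ki94} A.~D.~King, \textit{Moduli of representations of finite dimensional algebras}, Quart. J. Math. Oxford 45 (1994), 515--530.

\bibitem[Map13]{Map13} K.~Maples, \textit{Cokernels of random matrices satisfy the Cohen--Lenstra heuristics}, arXiv:1301.1239.

\bibitem[Ma06]{Ma06} D.~Marx, \textit{Parameterized graph separation problems}, Theoret. Comput. Sci. 351 (2006), 394--406.

\bibitem[NJ26]{NJ26} J.~de la Nuez Gonz\'alez and A.~Jaikin-Zapirain, \textit{Average numbers of homomorphisms to random modules over free group algebras}, arXiv preprint, August 2026.

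\bibitem[OS26]{OS26} S.~Oum and M.~Soko{\l}owski, \textit{Polynomial-size encoding of all cuts of small value in integer-valued symmetric submodular functions}, arXiv:2603.10710.

\bibitem[SW22]{SW22} W.~Sawin and M.~M.~Wood, \textit{The moment problem for random objects in a category}, arXiv:2210.06279.

\end{thebibliography}

\end{document}
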